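\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\BL}{\operatorname{\mathbf{BL}}}
\newcommand{\BLhat}{\operatorname{\widehat{\mathbf{BL}}}}
\newcommand{\BLg}{\operatorname{BL_g}}
\newcommand{\BLs}{\operatorname{BL_s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bsG}{\boldsymbol{G}}
\newcommand{\bsf}{\boldsymbol{f}}
\newcommand{\bsp}{\boldsymbol{p}}
\newcommand{\bspp}{\boldsymbol{p'}}
\newcommand{\bss}{\boldsymbol{\sigma}}
\newcommand{\bsds}{\boldsymbol{\dot\sigma}}
\newcommand{\bspi}{\boldsymbol{\pi}}
\newcommand{\rk}{\operatorname{rk}}
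\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\wrt}[1]{\,\mathrm{d}#1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The structure theorem for Brascamp--Lieb constants]
{A variational proof of the structure theorem for Brascamp--Lieb constants on locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bennett and Cowling that the Brascamp--Lieb constant on a locally compact abelian group is a product of four explicit factors, and of its Fourier dual.
The rank conditions for the discrete and compact factors are obtained by taking the trace of a second variation of entropy.
No nondegeneracy hypothesis is needed, and the only Brascamp--Lieb theory that we assume is the classical euclidean theory.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

The inequalities of H\"older, Young and Loomis--Whitney belong to a family that goes back to Brascamp and Lieb \cite{BL76}.
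To formulate such an inequality one needs only homomorphisms and Haar measures, and Bennett and Cowling \cite{BC} have determined the best constant on all locally compact abelian (LCA) groups.
Our purpose is to prove their theorem more simply.

We write groups additively, and homomorphisms are continuous.
Each group comes with a Haar measure, $|E|$ is the measure of $E$, and the dual group $\hat G$ has the Plancherel measure.
The space $S(G)$ of test functions is specified in Section \ref{sec:background}.

\begin{defn}
A \emph{datum} $(G,\bss,\bsp)$ consists of finitely many homomorphisms $\sigma_j:G\to G_j$ of LCA groups and exponents $p_j\in[1,\infty]$.
We put $c_j=1/p_j$, so that $1/p_j'=1-c_j$, and
\[
I(\bsf)=\int_G\prod_j f_j(\sigma_jx)\wrt{x}.
\]
\end{defn}

\begin{defn}
The constants $\BL(G,\bss,\bsp)$ and $\BLhat(G,\bss,\bspp)$ are the least $C$ such that, for all $f_j\in S(G_j)$, the integral $I(\bsf)$ converges absolutely and satisfies, respectively,
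\[
|I(\bsf)|\le C\prod_j\norm{f_j}_{p_j}
\qquad\text{or}\qquad
|I(\bsf)|\le C\prod_j\norm{\hat f_j}_{p_j'} .
\]
If there is no such $C$, the constant is $\infty$.
\end{defn}

Four classes of data were understood before \cite{BC}.
In describing them we use the conventions that $1/0=\infty$, that $t^0=1$ for all $t\in[0,\infty]$, and that an empty determinant is $1$.

For \emph{euclidean spaces}, Lieb \cite{Lieb} showed that $\BL(G,\bss,\bsp)$ is equal to
\[
\BLg(G,\bss,\bsp):=\sup_{A_j\in\mathrm{GL}(G_j)}
\frac{\prod_j\det(A_j^*A_j)^{c_j/2}}{\det\bigl(\sum_jc_j\,\sigma_j^*A_j^*A_j\sigma_j\bigr)^{1/2}} .
\]
Bennett, Carbery, Christ and Tao \cite{BCCT08} characterised its finiteness by the \emph{BCCT conditions}: $\dim G=\sum_jc_j\dim G_j$, and $\dim W\le\sum_jc_j\dim\sigma_jW$ for all subspaces $W$ of $G$.

For \emph{discrete groups}, the \emph{rank condition} is that
\begin{equation}\label{eq:rank}
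\rk H\le\sum_jc_j\rk\sigma_jH
\qquad\text{for all finitely generated $H\le G$},
\end{equation}
where $\rk$ is the torsion-free rank.
When $G$ is finitely generated, this characterises finiteness \cite{BCCT10}.
A finite constant is then $1$ if $G$ is torsion-free \cite{CDKSY}, and was computed in general by Christ \cite{C13}.

\emph{Compact groups} with finitely generated duals were treated by Bennett and Jeong \cite{BJ}.
For any datum, let $\sigma_j^*:\hat G_j\to\hat G$ be the dual homomorphisms, let
\[
G^\perp=\Bigl\{(\xi_j)\in\prod_j\hat G_j:\sum_j\sigma_j^*\xi_j=0\Bigr\}
\]
be the annihilator of $\bss(G)$, and let $\pi_j:G^\perp\to\hat G_j$ be the coordinate maps.
The \emph{dual rank condition} for a compact datum is the rank condition for the discrete datum $(G^\perp,\bspi,\bspp)$.

For \emph{finite groups}, the constant is equal to
\[
\BLs(G,\bss,\bsp):=\sup_H\frac{|H|}{\prod_j|\sigma_jH|^{c_j}},
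\]
where $H$ runs over the compact open subgroups of $G$; see \cite{C13,BJ}.
More recent work concerns nonabelian Lie groups \cite{CLLi} and local fields \cite{Jo}.

Now let $G$ be any LCA group.
Let $G_c$ be its identity component, and let $G_b$ be the subgroup of elements that generate relatively compact subgroups.
Every homomorphism respects the chain
\begin{equation}\label{eq:chain}
0\le G_b\cap G_c\le G_c\le G_b+G_c\le G .
\end{equation}
Following \cite{BC}, we call the successive quotients $G^1$, $G^2$, $G^3$ and $G^4$.
They are compact and connected, euclidean, totally disconnected, and discrete and torsion-free, respectively.
A datum induces four data $(G^i,\bss^i,\bsp)$, with $\sigma_j^i:G^i\to G_j^i$.
We define
\[
\beta_2=\BLg(G^2,\bss^2,\bsp),\qquad
\beta_3=\BLs(G^3,\bss^3,\bsp),\qquad
B=\prod_j\biggl(\frac{p_j^{1/p_j}}{(p_j')^{1/p_j'}}\biggr)^{\dim(G_j^2)/2}.
\]
We set $\beta_1=1$ if $(G^1,\bss^1,\bsp)$ satisfies the dual rank condition, and $\beta_1=\infty$ if not.
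We set $\beta_4=1$ if $(G^4,\bss^4,\bsp)$ satisfies the rank condition, and $\beta_4=\infty$ if not.
All the $\beta_i$ lie in $(0,\infty]$.

\begin{thm}\label{thm:main}
Let $(G,\bss,\bsp)$ be any datum, and normalise the measures on the $G^i$ and $G^i_j$ as in Section \ref{sec:structure}.
Then
\[
\BL(G,\bss,\bsp)=\prod_{i=1}^4\BL(G^i,\bss^i,\bsp)
\qquad\text{and}\qquad
\BLhat(G,\bss,\bspp)=\prod_{i=1}^4\BLhat(G^i,\bss^i,\bspp).
\]
The factors are given by
\begin{gather*}
\BL(G^i,\bss^i,\bsp)=\BLhat(G^i,\bss^i,\bspp)=\beta_i\qquad(i=1,3,4),\\
\BL(G^2,\bss^2,\bsp)=B\,\BLhat(G^2,\bss^2,\bspp)=\beta_2,
\end{gather*}
and $\beta_2$ is finite exactly when $(G^2,\bss^2,\bsp)$ satisfies the BCCT conditions.
\end{thm}

\begin{cor}\label{cor:duality}
Every datum satisfies $\BL(G,\bss,\bsp)=B\,\BLhat(G,\bss,\bspp)$.
\end{cor}

These are Theorem 1.4 and Corollary 1.5 of \cite{BC}, where the datum is assumed to be nondegenerate and canonical; we compare the statements in Section \ref{sec:rem}.
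The corollary was conjectured in \cite{BJ}.

The proof in \cite{BC} develops a theory of open and proper homomorphisms and approximates $G$ by elementary groups.
It then appeals to the theorems above for all four classes, and to the duality theorems of \cite{BBBCF,BJ}.
The underlying discrete theorems are themselves proved by induction on critical subgroups and interpolation.
Of all this we keep only the euclidean theorem, which is the assertion about $\BL(G^2,\bss^2,\bsp)$.
Two observations make this possible.

The first is that \emph{the rank conditions are traces}.
We maximise the entropy form of the inequality over a compact finite-dimensional set of densities.
The second variation is an inequality between quadratic forms, and its trace is the rank condition with the inequality reversed.
After a small change in the exponents, this forces the maximiser to be trivial.
The argument gives finiteness and the sharp constant together, and works directly on groups of any size.

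The second is that \emph{$\BLhat$ need only be bounded from below}.
The test functions that show that $\BL\ge\beta_1\beta_2\beta_3\beta_4$ give the same bound for $B\,\BLhat$.
Since we allow all data, we may apply this to $G^\perp$, and the upper bound follows.

Section \ref{sec:background} collects the background, and Section \ref{sec:sim} contains two standard reductions.
In Section \ref{sec:types} we bound each of the four factors from above.
In Section \ref{sec:gen} we prove the lower bound and deduce the theorem and its corollary.

\begin{rem}
Several ingredients are borrowed.
The chain \eqref{eq:chain}, and the use of volume growth to obtain necessary conditions, come from \cite{BC}.
Lemma \ref{lem:weil} is a version of the factorisation inequality of \cite{BCCT08,BC}.
The passage to entropy, and the use of Fisher information in this subject, are due to \cite{CLL,CCE}; see also \cite{BCLM}.
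Linearised entropy inequalities such as \eqref{eq:second-var} are familiar in information theory \cite{BG}, and a second variation at the maximiser of an entropy functional is used for a different problem in \cite{Dec}.
Our treatment of finite groups is an entropy version of the use of Ball's convolution inequality in \cite{BJ}; similar doubling arguments appear in \cite{GGMT,LN}.
Deducing duality from test functions is the method of \cite{BBBCF} in the euclidean case.
We have not seen the trace arguments of Propositions \ref{prop:discrete} and \ref{prop:compact} elsewhere.
\end{rem}

\section{Notation and background}\label{sec:background}

General facts about LCA groups may be found in \cite{HR,Rudin}.
We write $C_c^+(G)$ for the nonnegative continuous functions of compact support.
The integral of a nonnegative continuous function is the supremum of the integrals of its minorants in $C_c^+(G)$.

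\subsection{Test functions}
We take $S(G)$ to be the Feichtinger algebra, one of the choices offered in \cite{BC}.
We use the following properties, for which see \cite{Feich,Ja}.
The space $S(G)$ lies in $L^1(G)\cap C_0(G)$, and the Fourier transformation maps it onto $S(\hat G)$.
Tensor products of test functions are test functions, as are gaussians on $\R^a$ and compactly supported continuous functions with integrable Fourier transforms.
Finally, given a closed subgroup $L$ of $G$ with a Haar measure, there is a Haar measure on its annihilator $L^\perp$ such that Poisson's formula
\begin{equation}\label{eq:poisson}
\int_Lf=\int_{L^\perp}\hat f\qquad\forall f\in S(G)
\end{equation}
holds, with both integrals absolutely convergent.

The constant $\BL$ is unchanged if we take inputs from $C_c^+$ instead of $S$.
Indeed, each $f\in C_c^+$ is a uniform limit of test functions $f*\phi_n$, with $\phi_n\in C_c^+$, supported in a fixed compact set, and Fatou's lemma applies.
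Conversely, if $f\in S$, then the functions $(|f|-1/n)_+$ lie in $C_c^+$ and increase to $|f|$.

\subsection{Structure theory and Haar measure}\label{sec:structure}
By \cite[(24.30)]{HR}, we may write $G=\R^a\times N$, where $N$ has a compact open subgroup $K$.
Then $N_c\le K\le N_b$, while $G_c=\R^a\times N_c$ and $G_b=N_b$.
Thus
\[
G^1=N_c,\qquad G^2=\R^a,\qquad G^3=N_b/N_c,\qquad G^4=N/N_b .
\]
The compact open subgroups of the totally disconnected group $G^3$ form a base at $0$.
Every compact subset of $G^3$ lies in one of them, because $N_b/K$ is a discrete torsion group.

The annihilator of $N_c$ in $\hat N$ is $(\hat N)_b$, by \cite[(24.17)]{HR}.
Hence restriction of characters identifies $(\hat G)^4$ with the dual of $G^1$.
Also $\dim(\hat G)^2=a$, since $\hat N$ has the compact open subgroup $K^\perp$.

We give $G^1$ total mass $1$, $G^2$ Lebesgue measure (a unit mass if $a=0$), and $G^4$ counting measure.
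The measure on $G^3$ is then fixed by requiring Weil's formula $\int_G=\int_{G/H}\int_H$ to hold along the chain \eqref{eq:chain}.
Equivalently, if the measure on $G$ is written as Lebesgue measure times a measure on $N$, then each compact open subgroup $H$ of $G^3$ has the same measure as its preimage $\tilde H$ in $N$.
We treat each $G_j=\R^{a_j}\times N_j$ in the same way.

\subsection{Growth}
By a \emph{ball} in $G$ we mean a compact symmetric neighbourhood $U$ of $0$.
We write $nU$ for the $n$-fold sum $U+\dots+U$, and $[U]$ for the subgroup of $G^4$ generated by the image of $U$.
Since $G_b+G_c$ is open, there are balls with $[U]=0$.
By adjoining finitely many points, we may make $[U]$ any given finitely generated subgroup.
Implied constants below do not depend on $n$.

\begin{lem}\label{lem:growth}
For every ball $U$, we have $|nU|\asymp n^{a+\rk[U]}$.
\end{lem}

\begin{proof}
The open subgroup generated by $U$ has the form $\R^d\times\Z^r\times M$ with $M$ compact \cite[(9.8)]{HR}.
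It contains $G_c$, so $d=a$.
It meets $G_b+G_c$ in $\R^a\times M$, so $r=\rk[U]$.
The ball $P=[-1,1]^a\times\{-1,0,1\}^r\times M$ satisfies $|nP|\asymp n^{a+r}$, and by compactness $U\subseteq mP$ and $P\subseteq mU$ for some $m$.
\end{proof}

\section{Simplifications}\label{sec:sim}

\subsection{Subgroups and quotients}

\begin{lem}\label{lem:weil}
Let $H\le G$ and $H_j\le G_j$ be closed subgroups with $\sigma_jH\subseteq H_j$, and choose measures satisfying Weil's formula.
Then the restricted maps $H\to H_j$ and the induced maps $\dot\sigma_j:G/H\to G_j/H_j$ satisfy
\[
\BL(G,\bss,\bsp)\le\BL(H,\bss|_H,\bsp)\,\BL(G/H,\bsds,\bsp).
\]
\end{lem}

\begin{proof}
For $f_j\in C_c^+(G_j)$, set $\dot f_j(y+H_j)=\norm{f_j(y+\cdot)}_{L^{p_j}(H_j)}$.
Then $\dot f_j\in C_c^+(G_j/H_j)$ and $\norm{\dot f_j}_{p_j}=\norm{f_j}_{p_j}$.
For each $x\in G$,
\[
\int_H\prod_jf_j(\sigma_jx+\sigma_jy)\wrt{y}\le\BL(H,\bss|_H,\bsp)\prod_j\dot f_j(\dot\sigma_j(x+H)).
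\]
Integrate this over $G/H$.
\end{proof}

\subsection{Entropy}
For a probability density $u$ on $G$, let $u_j$ be the density of its image under $\sigma_j$, and put
\[
h(u)=-\int u\log u,\qquad \Delta(u)=h(u)-\sum_jc_j\,h(u_j).
\]
We need these definitions in two settings only.
\begin{enumerate}
\item[(a)] The groups are discrete, with counting measure, and $u$ has finite support.
\item[(b)] The groups are compact, with mass $1$, the $\sigma_j$ are onto, and $u$ is continuous and strictly positive.
Here $u_j$ is obtained by averaging $u$ over the fibres of $\sigma_j$.
\end{enumerate}

\begin{lem}\label{lem:entropy}
In either setting, $\log\BL(G,\bss,\bsp)\le\sup_u\Delta(u)$.
\end{lem}

\begin{proof}
Let $f_j\in C_c^+(G_j)$ and $F=\prod_jf_j\circ\sigma_j$.
In (a), it suffices to bound the sum $Z$ of $F$ over a nonempty finite set on which $F>0$, and we take $u=F/Z$ on this set.
In (b), we may suppose that all $f_j>0$, by adding a small constant, and we take $Z=\int F$ and $u=F/Z$.
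In both cases
\[
\log Z=h(u)+\sum_j\int u_j\log f_j .
\]
By Jensen's inequality, $\int u_j\log(f_j^{p_j}/u_j)\le\log\int f_j^{p_j}$, that is,
\[
\int u_j\log f_j\le\log\norm{f_j}_{p_j}-c_jh(u_j).
\]
This last inequality also holds when $p_j=\infty$.
Hence $Z\le e^{\Delta(u)}\prod_j\norm{f_j}_{p_j}$.
\end{proof}

\section{The four basic types and the rank conditions}\label{sec:types}

In this section we show that $\BL(G^i,\bss^i,\bsp)\le\beta_i$ for each $i$.

\subsection{Euclidean spaces}
The following is the one result on Brascamp--Lieb inequalities that we quote.

\begin{thm}[\cite{Lieb,BCCT08}]\label{thm:euclid}
Let $G$ and the $G_j$ be euclidean spaces with Lebesgue measure.
Then $\BL(G,\bss,\bsp)=\BLg(G,\bss,\bsp)$, and this number is finite if and only if the BCCT conditions hold.
\end{thm}

The usual statement assumes that the $p_j$ are finite and that the $\sigma_j$ are onto, with trivial common kernel.
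The other cases are immediate.
Indices with $p_j=\infty$ may be deleted without affecting either constant or the conditions.
If one of the remaining maps is not onto, or their common kernel is nontrivial, then the BCCT conditions fail and $\BL\ge\BLg=\infty$.

\subsection{Torsion-free discrete groups}

\begin{prop}\label{prop:discrete}
Let $G$ and the $G_j$ be discrete, with counting measure, and let $G$ be torsion-free.
If the rank condition holds, then $\BL(G,\bss,\bsp)\le1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:entropy}, it suffices to show that $\Delta\le0$.
We may replace the weights $c_j$ in $\Delta$ by $(1+\eps)c_j$ and let $\eps\to0$ at the end.
So we assume that \eqref{eq:rank} is strict whenever $H\ne0$.

Fix a nonempty finite subset of $G$, and let $u$ maximise $\Delta$ among the densities supported in it.
Let $E$ be the support of $u$, and let $H$ be the group generated by $E-E$.
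In the real Hilbert space $L^2(E,u)$, let $P_j$ be the orthogonal projection onto the functions of $\sigma_jx$.

If $\phi\in L^2(E,u)$ has mean zero, then $(1+t\phi)u$ is a competing density for small $|t|$, and its image under $\sigma_j$ is $(1+tP_j\phi)u_j$.
The second derivative of $h((1+t\phi)u)$ at $t=0$ is $-\norm{\phi}^2$, and likewise for the images.
So maximality gives
\begin{equation}\label{eq:second-var}
\sum_jc_j\norm{P_j\phi}^2\le\norm{\phi}^2 .
\end{equation}

Let $V\subseteq L^2(E,u)$ consist of the functions $\ell-\int\ell u$, where $\ell\in\Hom(G,\R)$.
Such a function is zero on $E$ exactly when $\ell$ vanishes on $H$.
Since homomorphisms into $\R$ extend from subgroups, $\dim V=\rk H$.
In the same way, those $\ell$ of the form $\ell_j\circ\sigma_j$, with $\ell_j\in\Hom(G_j,\R)$, give a subspace of $V$ of dimension $\rk\sigma_jH$, on which $P_j$ is the identity.
The trace of the form $\norm{P_j\phi}^2$ on $V$ is therefore at least $\rk\sigma_jH$.
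Taking traces over $V$ in \eqref{eq:second-var}, we obtain
\[
\sum_jc_j\rk\sigma_jH\le\rk H .
\]
Hence $H=0$, so $u$ is a point mass and $\Delta(u)=0$.
\end{proof}

\subsection{Compact connected groups}
For compact data, the dual rank condition is equivalent to
\begin{equation}\label{eq:dual-rank}
\sum_jc_j\rk\Lambda_j\le\rk\sum_j\sigma_j^*\Lambda_j
\qquad\text{for all finitely generated $\Lambda_j\le\hat G_j$}.
\end{equation}
Indeed, the group $W=G^\perp\cap\prod_j\Lambda_j$ has rank $\sum_j\rk\Lambda_j-\rk\sum_j\sigma_j^*\Lambda_j$, so \eqref{eq:dual-rank} says that $\rk W\le\sum_j(1-c_j)\rk\Lambda_j$.
This follows from the dual rank condition, since $\pi_jW\le\Lambda_j$.
Conversely, given a finitely generated $W_0\le G^\perp$, take $\Lambda_j=\pi_jW_0$ and note that $W_0\le W$.

\begin{prop}\label{prop:compact}
Let $G$ and the $G_j$ be compact and connected, with mass $1$.
If the dual rank condition holds, then $\BL(G,\bss,\bsp)\le1$.
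\end{prop}

\begin{proof}
We may delete the indices with $c_j=0$.
The dual groups are torsion-free, so \eqref{eq:dual-rank}, with one $\Lambda_j$ cyclic and the others zero, shows that each $\sigma_j^*$ is injective.
Thus $\sigma_j$ is onto.
We regard $\hat G_j$ as a subgroup of $\hat G$, and functions on $G_j$ as functions on $G$.
Then $u_j=P_ju$, where $P_j$ averages over cosets of $\ker\sigma_j$, or equivalently deletes the Fourier coefficients outside $\hat G_j$.

By Lemma \ref{lem:entropy} and uniform approximation, it suffices to show that $\Delta(u)\le0$ when the density $u$ is a strictly positive trigonometric polynomial.
Replacing $c_j$ by $(1-\eps)c_j$, we may assume by \eqref{eq:dual-rank} that
\begin{equation}\label{eq:strict}
\sum_jc_j\rk(\Lambda\cap\hat G_j)<\rk\Lambda
\qquad\text{for all nonzero finitely generated $\Lambda\le\hat G$}.
\end{equation}

Fix $\delta\in(0,1]$ and a finite subset of $\hat G$ containing $0$.
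The densities $u\ge\delta$ with spectrum in this subset form a compact, convex, translation-invariant set.
Let $u$ maximise $\Delta$ on it, let $\Lambda$ be the group generated by the spectrum of $u$, and let $V=\Hom(\Lambda,\R)$.
For $v\in V$, put
\[
T_vu=\sum_\xi e^{iv(\xi)}\hat u(\xi)\,\xi,\qquad
\partial_vu=\sum_\xi iv(\xi)\hat u(\xi)\,\xi ,
\]
and define the quadratic forms
\[
Q(v)=\int\frac{(\partial_vu)^2}{u},\qquad Q_j(v)=\int\frac{(\partial_vu_j)^2}{u_j}.
\]

The character $e^{iv}$ of $\Lambda$ extends to a character of $\hat G$, that is, to a point of $G$.
So $T_vu$ is a translate of $u$, and $\partial_vu$ is real.
Differentiating the constant $h(T_{tv}u)$ twice at $t=0$ shows that $-\int(1+\log u)\,\partial_v^2u=Q(v)$.
Hence the competing density
\[
\tfrac12(T_{tv}u+T_{-tv}u)=u+\tfrac12t^2\partial_v^2u+O(t^4)
\]
has entropy $h(u)+\frac12t^2Q(v)+O(t^4)$.
The same calculation applies to $u_j$, because $P_j$ commutes with translations.
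So maximality gives
\begin{equation}\label{eq:fisher}
Q\le\sum_jc_jQ_j .
\end{equation}

The form $Q$ is positive definite, since $\partial_vu=0$ only if $v$ vanishes on the spectrum of $u$.
By the Cauchy--Schwarz inequality, $(P_j\partial_vu)^2\le P_ju\cdot P_j\bigl((\partial_vu)^2/u\bigr)$, so $Q_j\le Q$.
Further, $Q_j(v)=0$ when $v$ vanishes on $\Lambda\cap\hat G_j$, and these $v$ form a subspace of codimension $\rk(\Lambda\cap\hat G_j)$.
The trace of $Q_j$ relative to the inner product $Q$ is therefore at most $\rk(\Lambda\cap\hat G_j)$.
Taking traces in \eqref{eq:fisher}, we obtain
\[
\rk\Lambda\le\sum_jc_j\rk(\Lambda\cap\hat G_j).
\]
By \eqref{eq:strict}, $\Lambda=0$, so $u=1$ and $\Delta(u)=0$.
\end{proof}

\subsection{Totally disconnected groups}

\begin{prop}\label{prop:td}
Let $G$ and the $G_j$ be totally disconnected, with $G=G_b$.
Then $\BL(G,\bss,\bsp)\le\BLs(G,\bss,\bsp)$.
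\end{prop}

\begin{proof}
Suppose first that $G$ is finite and the $G_j$ are discrete, all with counting measure.
Among the maximisers of $\Delta$, choose $u$ with the largest entropy, and let $E$ be its support.
Let $X$ and $Y$ be independent with law $u$, and put $D=X-Y$.
By the chain rule, and since conditioning does not increase entropy,
\begin{align*}
2h(X)&=h(D)+h(X\mid D),\\
2h(\sigma_jX)&=h(\sigma_jD)+h(\sigma_jX\mid\sigma_jD)\ge h(\sigma_jD)+h(\sigma_jX\mid D).
\end{align*}
Thus
\[
2\Delta(X)\le\Delta(D)+\sum_z\mathbb{P}(D=z)\,\Delta(X\mid D=z)\le\Delta(D)+\Delta(X).
\]
So the law of $D$ is also a maximiser, and $h(D)\le h(u)$.
This law is an average of the translates $u(\cdot+y)$, $y\in E$, and $h$ is strictly concave, so these translates coincide.
Hence $u$ is uniform on a coset of the group $H$ generated by $E-E$.
Then $e^{\Delta(u)}=|H|\prod_j|\sigma_jH|^{-c_j}$, and Lemma \ref{lem:entropy} gives the result.

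In general, by uniform approximation and Fatou's lemma, we may suppose that $f_j\in C_c^+(G_j)$ is constant on the cosets of a compact open subgroup $K_j$.
It is enough to bound the integral over an arbitrary compact open subgroup $M$ of $G$.
Put $K=M\cap\bigcap_j\sigma_j^{-1}K_j$.
The finite case, for the maps $M/K\to G_j/K_j$, provides a subgroup $H$ with $K\le H\le M$ such that
\[
\int_M\prod_jf_j\circ\sigma_j
\le\frac{|K|\,[H:K]}{\prod_j[\sigma_jH+K_j:K_j]^{c_j}}\prod_j\frac{\norm{f_j}_{p_j}}{|K_j|^{c_j}}
=\frac{|H|}{\prod_j|\sigma_jH+K_j|^{c_j}}\prod_j\norm{f_j}_{p_j}.
\]
The last fraction is at most $\BLs(G,\bss,\bsp)$.
\end{proof}

\section{The general case}\label{sec:gen}

We bound both constants from below at the same time.

\begin{prop}\label{prop:lower}
Every datum satisfies
\[
\beta_1\beta_2\beta_3\beta_4\le C:=\min\bigl\{\BL(G,\bss,\bsp),\,B\,\BLhat(G,\bss,\bspp)\bigr\}.
\]
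\end{prop}

\begin{proof}
We may assume that $C<\infty$.

\emph{Step 1: $\beta_2\beta_3\le C$.}
Take compact open subgroups $H\le G^3$ and $H_j\le G_j^3$ with $\sigma_j^3H\subseteq H_j$, and centred gaussians $g_j$ on $\R^{a_j}$.
Let $f_j=g_j\otimes1_{\tilde H_j}$ on $G_j=\R^{a_j}\times N_j$.
For a gaussian $g$ on $\R^d$ and a compact open subgroup $K$, direct calculation gives
\[
\norm{\hat g}_{p'}=\bigl(p^{1/p}/(p')^{1/p'}\bigr)^{d/2}\norm{g}_p
\qquad\text{and}\qquad
\norm{\hat1_K}_{p'}=\norm{1_K}_p .
\]
So $\prod_j\norm{\hat f_j}_{p_j'}=B\prod_j\norm{f_j}_{p_j}$, and therefore $I(\bsf)\le C\prod_j\norm{f_j}_{p_j}$.

Since $\sigma_j$ maps $G_c$ into $(G_j)_c$ and $G_b$ into $(G_j)_b$, it maps $\{x\}\times\tilde H$ into $\{\sigma_j^2x\}\times\tilde H_j$ for each $x\in\R^a$.
Restricting the integral $I(\bsf)$ to $\R^a\times\tilde H$, we obtain
\[
\frac{\int_{\R^a}\prod_jg_j\circ\sigma_j^2}{\prod_j\norm{g_j}_{p_j}}\cdot\frac{|H|}{\prod_j|H_j|^{c_j}}\le C.
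\]
Take $g_j(y)=\exp(-\pi c_j|A_jy|^2)$ when $c_j>0$, and let $g_j$ increase to $1$ when $c_j=0$.
The first fraction becomes the one in the definition of $\BLg$.
Take $H_j=\sigma_j^3H+K_j$, with $K_j$ a small compact open subgroup; by outer regularity, $|H_j|$ can be made arbitrarily close to $|\sigma_j^3H|$.
Hence $\beta_2\beta_3\le C$.

In particular $\beta_2<\infty$.
Replacing every $A_j$ by $tA_j$ multiplies the gaussian fraction by $t^{\sum_jc_ja_j-a}$, so
\begin{equation}\label{eq:homog}
a=\sum_jc_ja_j .
\end{equation}

\emph{Step 2: $\beta_4=1$.}
Both $\norm{f}_p$ and $\norm{\hat f}_{p'}$ are at most $\norm{f}_1^{1/p}\norm{\hat f}_1^{1/p'}$, because $\norm{f}_\infty\le\norm{\hat f}_1$ and $\norm{\hat f}_\infty\le\norm{f}_1$.
So, whichever of the two constants is finite,
\begin{equation}\label{eq:weak}
|I(\bsf)|\lesssim\prod_j\norm{f_j}_1^{c_j}\norm{\hat f_j}_1^{1-c_j}
\qquad\forall f_j\in S(G_j).
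\end{equation}
For a ball $E$, let $k_E=|E|^{-1}1_E*1_E$.
This test function and its Fourier transform are nonnegative, with $\norm{k_E}_1=|E|$ and $\norm{\hat k_E}_1=k_E(0)=1$.

Let $\Gamma\le G^4$ be finitely generated, and choose a ball $U$ in $G$ with $[U]=\Gamma$.
Let $U_j=\sigma_jU+O_j$, where $O_j$ is a ball in $G_j$ with $[O_j]=0$; then $[U_j]=\sigma_j^4\Gamma$.
Take $f_j=k_{2nU_j}$.
On $nU_j$, we have $f_j\ge|nU_j|/|2nU_j|\gtrsim1$ by Lemma \ref{lem:growth}.
So \eqref{eq:weak} gives $|nU|\lesssim\prod_j|2nU_j|^{c_j}$.
Letting $n\to\infty$, we find that
\[
a+\rk\Gamma\le\sum_jc_j(a_j+\rk\sigma_j^4\Gamma).
\]
Subtracting \eqref{eq:homog} gives the rank condition for $(G^4,\bss^4,\bsp)$.

\emph{Step 3: $\beta_1=1$.}
Let $\Lambda_j$ be finitely generated subgroups of the duals of the $G_j^1$, that is, of the groups $(\hat G_j)^4$.
Choose balls $U_j$ in $\hat G_j$ with $[U_j]=\Lambda_j$.
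Let $U=\sum_j\sigma_j^*U_j+O$, where $O$ is a ball in $\hat G$ with $[O]=0$; then $[U]=\sum_j(\sigma_j^1)^*\Lambda_j$.
Define $f_j$ by $\hat f_j=k_{nU_j}$, so that
\[
f_j\ge0,\qquad \norm{f_j}_1=1,\qquad f_j(0)=\norm{\hat f_j}_1=|nU_j|.
\]
The function $F=\prod_jf_j\circ\sigma_j$ is integrable, and is the inverse Fourier transform of a finite measure carried by $2nU$.
By the inversion theorem this measure has density $\hat F$, so $F(0)\le|2nU|\,\norm{F}_1$.
With \eqref{eq:weak}, this gives
\[
\prod_j|nU_j|=F(0)\le|2nU|\,I(\bsf)\lesssim|2nU|\prod_j|nU_j|^{1-c_j}.
\]
By Lemma \ref{lem:growth},
\[
\sum_jc_j(a_j+\rk\Lambda_j)\le a+\rk\sum_j(\sigma_j^1)^*\Lambda_j .
\]
Subtracting \eqref{eq:homog} gives \eqref{eq:dual-rank} for $(G^1,\bss^1,\bsp)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:duality}]
By Proposition \ref{prop:lower}, three applications of Lemma \ref{lem:weil} along \eqref{eq:chain}, and Section \ref{sec:types},
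\[
\beta_1\beta_2\beta_3\beta_4\le\BL(G,\bss,\bsp)\le\prod_{i=1}^4\BL(G^i,\bss^i,\bsp)\le\beta_1\beta_2\beta_3\beta_4 .
\]
So equality holds throughout.
Apply this to the datum $(G^i,\bss^i,\bsp)$ itself.
Its other three constituents consist of trivial groups of mass $1$, so $\BL(G^i,\bss^i,\bsp)=\beta_i$.
The criterion for $\beta_2$ to be finite is part of Theorem \ref{thm:euclid}.

Proposition \ref{prop:lower} now shows that every datum satisfies
\begin{equation}\label{eq:half}
\BL(G,\bss,\bsp)\le B\,\BLhat(G,\bss,\bspp).
\end{equation}
To prove the reverse inequality, we may suppose that $\BL(G,\bss,\bsp)<\infty$.
Let $L$ be the closure of $\bss(G)$ in $\bsG=\prod_jG_j$.
Every $\phi\in C_c(L)$ is dominated by a tensor product of functions in the spaces $C_c^+(G_j)$.
So $\phi\mapsto\int_G\phi\circ\bss$ is a well defined, nonzero, positive functional on $C_c(L)$.
It is invariant under translation by $\bss(G)$, hence by $L$, and so is a Haar integral on $L$.
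By monotone convergence and \eqref{eq:poisson}, there is a Haar measure on $G^\perp=L^\perp$ for which
\[
I(\bsf)=\int_L\bigotimes_jf_j=\int_{G^\perp}\bigotimes_j\hat f_j
\qquad\forall f_j\in S(G_j).
\]
Consequently
\begin{equation}\label{eq:switch}
\BLhat(G,\bss,\bspp)=\BL(G^\perp,\bspi,\bspp)
\qquad\text{and}\qquad
\BL(G,\bss,\bsp)=\BLhat(G^\perp,\bspi,\bsp).
\end{equation}
Passing to the datum $(G^\perp,\bspi,\bspp)$ replaces $B$ by $1/B$.
So \eqref{eq:half} for that datum reads $\BLhat(G,\bss,\bspp)\le B^{-1}\BL(G,\bss,\bsp)$, and the corollary follows.
Applying the corollary to $(G,\bss,\bsp)$ and to each $(G^i,\bss^i,\bsp)$ gives the assertions of the theorem about $\BLhat$.
\end{proof}

\section{Remarks}\label{sec:rem}

\subsection{Nondegenerate canonical data}
In \cite{BC}, $G$ is a closed subgroup of $\bsG$ and the $\sigma_j$ are open surjective coordinate maps.
In that case the map $\sigma_j^2\times\sigma_j^3$ induced on $(G_b+G_c)/G^1=G^2\times G^3$ is open.
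So $\sigma_j^2$ is onto, and $\sigma_j^3H$ is open for every compact open subgroup $H$, whence $|\sigma_j^3H|^{c_j}=\norm{1_{\sigma_j^3H}}_{p_j}$.
Our BCCT conditions and subgroup constant are then those of \cite{BC}.
For such data, \eqref{eq:switch} follows from \eqref{eq:poisson} whether or not the constants are finite, so $\BLhat$ may also be computed by applying Theorem \ref{thm:main} to $G^\perp$.
The exponent $\dim(G_j^2)/2$ in $B$ agrees with the conjecture in \cite{BJ}; the factor $1/2$ is missing from the December 2024 version of \cite{BC}.

\subsection{Degenerate constituents}
Even a nondegenerate datum may have degenerate constituents.
Let $G=\R\times\Z$ and $G_1=G_2=\R$, with $\sigma_1(x,n)=x$ and $\sigma_2(x,n)=x+n$.
Then $G^4=\Z$, while $G_1^4=G_2^4=0$.
Here $\sigma_2$ is injective on $\{0\}\times\Z$ although $\sigma_2^4=0$, so the ranks in the condition for $G^4$ cannot be read off by lifting subgroups of $G^4$ to $G$.
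This is the reason for proving \eqref{eq:homog} first and then working with balls in Proposition \ref{prop:lower}.

\end{document}
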